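\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{schematic}[1]{colframe=gray!50,colback=gray!10,coltitle=black,title=\textbf{#1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}

\title{A Short Proof for Small Vertex Cuts on Distributed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Mukhopadhyay [STOC'23] showed that a network with $n$ vertices and diameter $D$ can find a minimum vertex cut, if it has size below $\kappa<n^{1/4}$, in $\kappa^3\cdot\tO(D+\sqrt n)$ rounds of the CONGEST model. We give a short, self-contained proof of this theorem. Our algorithm repeatedly halves a set of terminals that meets every side of every small cut. A congested vertex simply becomes a terminal, so competing searches never have to be reconciled.

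The result is slightly stronger than the original. The algorithm takes $\tO(\kappa D+\kappa^3\sqrt n)$ rounds for every $\kappa\le\sqrt n$, and it may fail with small probability but never gives a wrong answer.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{vertex cut} of a connected graph $G=(V,E)$ is a set $S\subseteq V$ such that $G-S$ is disconnected. For $\kappa<|V|$, the graph is \emph{$\kappa$-connected} if it has no vertex cut of size less than $\kappa$. For small $\kappa$, a sequential algorithm can find such a cut, or rule it out, in nearly linear time~\cite{FNYSY20}. This paper is about a network that has to do so for itself.

\paragraph{Distributed Vertex Cut.}
In the CONGEST model, $G$ is the communication network. It has $n$ vertices and diameter $D$. At the start, a vertex knows only $\kappa$ and its neighbors. In one round, $O(\log n)$ bits can cross each edge in each direction. At the end, each vertex must know whether it belongs to the cut. The earlier results for small cuts are the following.\footnote{$\tO$ hides factors polylogarithmic in $n$.}
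\begin{enumerate}[nosep]
\item Cuts of size one can be found in $\tO(D+\sqrt n)$ rounds~\cite{Thu97}, and cuts of size at most two in $\tO(D)$ rounds~\cite{PP22}.
\item Connectivity can be approximated within $O(\log n)$ in $\tO(D+\sqrt n)$ rounds~\cite{CGK14}.
\item With maximum degree $\Delta$, the exact problem takes $(\kappa\Delta D)^{O(\kappa)}$ rounds~\cite{Par19}.
\item Jiang and Mukhopadhyay~\cite{JM23} solved the exact problem in $\kappa^3\cdot\tO(D+\sqrt n)$ rounds.
\end{enumerate}
Later work gives sublinear algorithms for arbitrary $\kappa$ when $D$ is moderately small~\cite{BJMY25}, and a work-efficient parallel algorithm for small $\kappa$~\cite{JY25}. We know of no proof of the bound in item~4 other than the original one.

\paragraph{Challenges.}
One side of a cut may be tiny, so flows must be computed from many sources at once, and their searches compete for edges. Moreover, each search is a directed reachability problem, for which no general $\tO(D+\sqrt n)$-round algorithm is known. In~\cite{JM23}, the first difficulty is met by a path-handshaking lemma about two colliding searches. The second is met by a path-centered clustering, a virtual graph with five types of edges, and several cluster-merging routines. Our proof needs none of these.

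\subsection{Our Result}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For $\kappa\le\sqrt n$, a network can certify that it is $\kappa$-connected, or else find a minimum vertex cut, in $\tO(\kappa D+\kappa^3\sqrt n)$ rounds with high probability.
\end{theorem}

The proof uses no lemma of~\cite{JM23} and no flow or shortest-path algorithm as a black box. It relies only on pipelining over a BFS tree and on the standard spanning tree computations in Fact~\ref{fact:trees}.

\subsection{Techniques}

We keep a set of \emph{terminals} that meets every side of every cut of size less than $\kappa$. A terminal that has $\kappa$ disjoint paths to the next terminal set can be dropped. The useful point is that we may build the next set while we search for these paths.

\paragraph{Many Terminals: Congested Vertices Become Terminals.}
Each terminal looks for an augmenting path with one depth-first token. When $8\kappa$ tokens head for the same vertex, we make that vertex a terminal, and all of these searches succeed on the spot. This bounds the congestion and the number of new terminals at once.

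\paragraph{Few Terminals: Searching Inside Small Pieces.}
Once $O(\sqrt n)$ terminals remain, we cut a spanning tree into small pieces that each lead to a new terminal. A source then needs only $\kappa+1$ pieces. Their total size is small enough that we can afford a plain reachability routine, which has no need to stop early.

\paragraph{Earlier ideas that we use.}
Testing connectivity through paths from a vertex to a set goes back to Even~\cite{Even75}. Halving a terminal set is the framework of Nalam, Saranurak and Yingchareonthawornchai~\cite{NSY23}; see also~\cite{LP20}. Ending a short depth-first search at a random vertex comes from~\cite{FNYSY20}. Our encoding of paths by pointers is the classical reduction to bipartite matching~\cite{Sch03}. Preparing several disjoint sets of branching vertices, so that one of them misses the cut, is close to an idea of Parter, Petruschka and Pettie~\cite{PPP24}. Sampled hubs come from~\cite{UY91,Nan14}. From~\cite{JM23} we keep the split into two regimes and the observation that a hub needs only its best vertex on each flow path; related observations appear in~\cite{KS91,JLMT}.

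\subsection{Open problems}

Randomness affects only whether our algorithm finishes in time. Can it be removed? It also remains to lower the factor $\kappa^3$, and to decide whether the $\sqrt n$ term is needed for constant $\kappa$, as asked in~\cite{JM23}.

\section{Overview}\label{sec:overview}

For $L\subseteq V$, let $N(L)$ be the set of vertices outside $L$ with a neighbor in $L$, and let $N[L]=L\cup N(L)$. Fix an integer $1\le k\le\sqrt n$.

\begin{definition}
A nonempty set $L\subseteq V$ is \emph{weak} if $|N(L)|<k$. A \emph{terminal set} is a set of vertices that meets every weak set.
\end{definition}

Thus $V$ is a terminal set, and if $|S|<k$ then every component of $G-S$ is weak. The algorithm has two subroutines. Each takes $\tO(kD+k^3\sqrt n)$ rounds. Each may report failure, but with high probability it does not, and any other output is correct with certainty.

\begin{lemma}[ManyTerminals; proof in Section~\ref{sec:many}]\label{lem:many}
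Given a terminal set $T$ with $|T|>8\sqrt n$, there is such a subroutine that outputs a vertex cut of size less than $k$ or a terminal set of size at most $|T|/2$.
\end{lemma}

\begin{lemma}[FewTerminals; proof in Section~\ref{sec:few}]\label{lem:few}
Given a terminal set $T$ with $|T|\le8\sqrt n$, there is such a subroutine that outputs a vertex cut of size less than $k$, or a terminal set of size at most $|T|/2$, or the statement that $G$ is $k$-connected.
\end{lemma}

\subsection{Putting everything together}

\begin{theorem}\label{thm:main}
There is a randomized CONGEST algorithm that, given $1\le\kappa\le\sqrt n$, runs for $\tO(\kappa D+\kappa^3\sqrt n)$ rounds and outputs a vertex cut, or ``$\kappa$-connected'', or ``failure''. It satisfies the following.
\begin{enumerate}[nosep]
\item A cut that is output is always a minimum vertex cut, and has size less than $\kappa$.
\item The output ``$\kappa$-connected'' is always true.
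\item With high probability the output is not ``failure''.
\end{enumerate}
\end{theorem}

Writing $\bot$ for both outputs that are not cuts gives the main theorem of~\cite{JM23}.

\begin{schematic}{Schematic algorithm for vertex cut}
\begin{enumerate}[nosep]
\item \textsc{Test}$(k)$: start with $T=V$. Apply Lemma~\ref{lem:many} or Lemma~\ref{lem:few}, according to $|T|$, and replace $T$ by the new terminal set, until the output is a cut or ``$k$-connected''.
\item Run \textsc{Test}$(\kappa)$. If it says ``$\kappa$-connected'', output this.
\item Otherwise use binary search to find $k\le\kappa$ such that \textsc{Test}$(k)$ returned a cut and \textsc{Test}$(k-1)$ did not. Output that cut.
\end{enumerate}
If any subroutine fails, output ``failure''.
\end{schematic}

\paragraph{Correctness.}
Since $G$ is connected, \textsc{Test}$(1)$ returns no cut, so the binary search finds a suitable $k$. The cut has size less than $k$, and $G$ is $(k-1)$-connected. Hence the cut is minimum.

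\paragraph{Round complexity.}
There are $O(\log n)$ tests, each with $O(\log n)$ subroutine calls. This gives the round bound, and a union bound gives the failure probability. \qed

\subsection{Organization}
Section~\ref{sec:prelim} collects the communication tools and the one lemma on flows that we need. Sections~\ref{sec:many} and~\ref{sec:few} prove the two lemmas above.

\section{Preliminary}\label{sec:prelim}

\subsection{Basic Definitions}

\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. We assume that $n$ exceeds a suitable constant, since otherwise one vertex can collect the graph. A set is \emph{known} if each vertex knows whether it is a member. We first build a BFS tree, over which all vertices learn $n$ and an estimate of $D$ within a factor of two. Every routine is stopped when its round bound is used up.

Let $X_0$ consist of the $k$ vertices with the smallest identifiers. If a weak set $U$ is disjoint from $X_0$, then some vertex of $X_0$ lies outside $N[U]$. In that case $N(U)$ is a vertex cut of size less than $k$.

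\paragraph{Communication.}
A \emph{word} has $O(\log n)$ bits. We use two tools, with $M$ at most polynomial in $n$.
\begin{description}
\item[Broadcast.] In $O(D+M)$ rounds, all vertices can learn $M$ words, or $M$ sums or minima of values held by the vertices. This is pipelining on the BFS tree~\cite{Pel00}.
\item[Short searches.] Consider $M$ breadth-first searches of depth $\ell$, each in its own digraph. Suppose that each arc is a walk of at most two edges of $G$ and is known to its middle vertex (or to an endpoint, if the walk is shorter). Then w.h.p.\ all searches can be run in $\tO(\ell+M)$ rounds.
\end{description}
The second tool is the random delay method~\cite{LMR94,Gha15}. In one search, a newly reached vertex informs its neighbors, and a middle vertex relays to each neighbor at most once. This takes $O(\ell)$ rounds and $O(1)$ messages per edge. Delay each search by an independent uniform number in $\{1,\dots,M\}$. The expected load of an edge in a round is then $O(1)$. By a Chernoff bound all loads are $O(\log n)$ w.h.p., so it suffices to stretch each round by this factor.

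\begin{fact}\label{fact:trees}
Each of the following can be computed deterministically in $\tO(D+\sqrt n)$ rounds: a minimum spanning tree~\cite{KP98}; a distinct label for each component of a given subgraph, known to its vertices~\cite{Thu97}; and, for a given spanning tree and root, the parent and subtree size of each vertex~\cite[Section~3]{NS14}.
\end{fact}

\subsection{Fans and the Residual Graph}

\begin{definition}
A \emph{fan} from $s$ is a map $b:V\setminus\{s\}\to V$ such that $b(x)\in N[x]$ for all $x$, and every vertex other than $s$ has at most one preimage. The \emph{ends} of $b$ are the vertices other than $s$ with no preimage. We write $|b|$ for their number. By counting, $s$ has exactly $|b|$ preimages.

The \emph{residual graph} $R(b)$ has vertex set $V$. For each $u\in V$ and $x\in N[u]\setminus\{s\}$, it has an arc $u\to b(x)$, which we say goes \emph{through} $x$.
\end{definition}

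The pointer $b(x)$ is stored at $x$. The identity map is a fan without ends. Following the pointers from an end leads to $s$, and the paths from different ends share only $s$. Indeed, a first repeated or shared vertex would have two preimages, or would be an end with a preimage. To \emph{clean} $b$ is to set $b(x)=x$ for every $x\neq s$ on none of these paths. The result is a fan with the same ends.

\begin{lemma}\label{lem:fan}
Let $b$ be a fan from $s$.
\begin{enumerate}[(i),nosep]
\item If $L$ contains $s$ and no end, then $|N(L)|\ge|b|$.
\item If $U$ is the set reachable from $s$ in $R(b)$, then $|N(U)|=|b|$.
\item Let $s=u_0,u_1,\dots,u_j$ be a simple path in $R(b)$ with $j\ge1$, and let $x_i$ be the preimage of $u_i$. Setting $b(x_i):=u_{i-1}$ for $i=1,\dots,j$ gives a fan whose ends are the old ends together with the new end $u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $b^{-1}(L)$ has exactly $|L|-1+|b|$ elements. It is contained in $N[L]\setminus\{s\}$, which has $|L|-1+|N(L)|$ elements. For (ii), no arc enters an end, so the same count applies to $U$. No arc leaves $U$, so the inclusion is an equality. For (iii), the arc into $u_i$ goes through $x_i$, so $u_{i-1}\in N[x_i]$. Each of $u_1,\dots,u_{j-1}$ trades its preimage for another, $s$ gains one, and $u_j$ loses its only one.
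\end{proof}

\section{ManyTerminals (Proof of Lemma~\ref{lem:many})}\label{sec:many}

\subsection{Distributed Algorithm Details}

We first describe how one token searches $R(b)$ from $s$. A token at $u$ moves through $x\in N[u]\setminus\{s\}$ by a \emph{swap}: the token goes to $b(x)$, and $b(x)$ is set to $u$. Call $x\ne s$ \emph{available} if $b(x)\ne s$ and the token has not yet gone through $x$.
\begin{itemize}[nosep]
\item If $N[u]$ has an available vertex, the token swaps through the one with the smallest identifier.
\item Otherwise, if $u\ne s$, it swaps again through the vertex by which it first came to $u$. This undoes that swap and takes the token back.
\item Otherwise the search is \emph{complete}.
\end{itemize}
Distinct available vertices point to distinct vertices, so this is a depth-first search of the initial residual graph. At any moment, the swaps not yet undone are exactly the update of Lemma~\ref{lem:fan}(iii) along the search stack. Therefore, \emph{if the token stops at any vertex $w\ne s$, then $w$ has already become a new end}. No further communication is needed.

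\begin{schematic}{ManyTerminals$(T)$}
Let $t=|T|$, $p=t/(16kn)$ and $h=\Theta(p^{-1}\log n)$. Set $T'=X_0$. For each $s\in T$, let $b_s$ be the identity fan from $s$. Run $k$ stages:
\begin{enumerate}[nosep]
\item Each vertex joins $T'$ independently with probability $p$.
\item Each $s\in T\setminus T'$ starts a new token that searches $R(b_s)$. All tokens make up to $2h$ simultaneous moves. If at least $8k$ tokens go to a vertex outside $T'$ in one move, that vertex is \emph{crowded} and joins $T'$ at once. A token that goes to a vertex of $T'$ stops there.
\item If some search is complete, choose one and output $N(U)$, where $U$ is the set it visited. Otherwise, if some token has not stopped, fail.
\end{enumerate}
Output $T'$ if $|T'|\le t/2$, and fail otherwise.
\end{schematic}

\subsection{Analysis of Algorithm}

\paragraph{Round complexity.}
Before each move, every vertex holds fewer than $8k$ tokens. So in $O(k)$ rounds it can ask its neighbors about their availability and hand each token to the chosen vertex $x$. Each $x$ performs its swaps and tells each $w\in N[x]$ only the \emph{number} of tokens going to $w$. Then $w$ knows whether it is crowded, and tells its neighbors whether it is in $T'$. If it is, the tokens are discarded undelivered. If it is not, fewer than $8k$ tokens are delivered to it. Thus a move takes $O(k)$ rounds. Step~3 takes $O(D)$ rounds. As $h=\tO(kn/t)=\tO(k\sqrt n)$, the total is $k\cdot O(kh+D)=\tO(kD+k^3\sqrt n)$.

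\paragraph{Correctness.}
A complete search has visited exactly the set $U$ reachable from $s$. Its fan has fewer than $k$ ends, so $U$ is weak by Lemma~\ref{lem:fan}(ii). The token was never stopped, so $U$ is disjoint from $X_0$. Hence $N(U)$ is a vertex cut of size less than $k$.

Suppose instead that $T'$ is output. Let $L$ be weak and take $s\in L\cap T$. If $s\notin T'$, then in every stage the token of $s$ stopped at a vertex of $T'$, necessarily different from $s$. So $b_s$ has $k$ ends, all in $T'$. By Lemma~\ref{lem:fan}(i), one of them lies in $L$. In either case $T'$ meets $L$.

\paragraph{Failure probability.}
The order in which an unstopped token would visit vertices is determined before the coins of the stage are tossed. If this order has at least $h$ vertices besides $s$, then w.h.p.\ one of the first $h$ is sampled, and the token stops within $2h$ moves. If it has fewer, the token stops or completes its search within $2h$ moves. So w.h.p.\ Step~3 never fails.

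There are at most $kt$ tokens in all stages together, and each crowded vertex stops at least $8k$ of them. So at most $t/8$ vertices are crowded. The expected number of sampled vertices is at most $t/16$. Since $t>8\sqrt n$, a Chernoff bound shows that it is at most $t/8$ w.h.p. Finally $|X_0|=k<t/8$. Hence $|T'|\le t/2$ w.h.p. \qed

\section{FewTerminals (Proof of Lemma~\ref{lem:few})}\label{sec:few}

\subsection{Pieces}

A \emph{task} is a triple $(s,W,\cQ)$ with $s\notin W\subseteq V$, where $\cQ$ is a partition of $V$ into connected \emph{pieces} such that
\begin{equation}\label{eq:piece}
\text{every $Q\in\cQ$ meets $W$ or satisfies $N(Q)\subseteq W$.}
\end{equation}
Each vertex knows the label of its piece. The next lemma supplies $k$ choices of $W$ and $\cQ$ with small pieces. We need $k$ of them because the vertices at which we cut a spanning tree may belong to the vertex cut that we are looking for.

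\begin{lemma}[Pieces]\label{lem:pieces}
Given an integer $\alpha\ge1$, in $k\cdot\tO(D+\sqrt n)$ rounds we can compute disjoint sets $X_1,\dots,X_k\subseteq V\setminus X_0$ of size at most $n/\alpha$ each, and partitions $\cQ_1,\dots,\cQ_k$ of $V$ into connected pieces of size at most $\alpha$, such that $\cQ_i$ satisfies \eqref{eq:piece} for
\[W_i=X_0\cup\dots\cup X_{i-1}\cup N[X_i].\]
\end{lemma}

\begin{proof}
We treat $i=1,\dots,k$ in turn, using Fact~\ref{fact:trees}. Put $Y=X_0\cup\dots\cup X_{i-1}$. Let $F$ be a minimum spanning tree when the edges of $G-Y$ have weight $0$ and all others have weight $1$. Then $F-Y$ and $G-Y$ have the same components. Root $F$, let $\sigma(v)$ be the size of the subtree of $v$, and put
\[\delta(v)=\lfloor\sigma(v)/\alpha\rfloor-\sum_{w\text{ child of }v}\lfloor\sigma(w)/\alpha\rfloor\ \ge0,\qquad C=\{v:\delta(v)>0\}.\]
The numbers $\delta(v)$ sum to $\lfloor n/\alpha\rfloor$, so $|C|\le n/\alpha$. Consider a component $K$ of $F-C$ with top vertex $u$, and let $w$ range over the children of vertices of $K$ that lie outside $K$. Summing $\delta=0$ over $K$ gives $\lfloor\sigma(u)/\alpha\rfloor=\sum_w\lfloor\sigma(w)/\alpha\rfloor$. Hence
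\[|K|=\sigma(u)-\sum_w\sigma(w)\le\sigma(u)-\alpha\lfloor\sigma(u)/\alpha\rfloor<\alpha.\]

Let $X_i=C\setminus Y$. The pieces are the components of $F-(Y\cup X_i)$ and the single vertices of $Y\cup X_i$. The latter lie in $W_i$. If one of the former, $Q$, misses $N[X_i]$, then it is a component of $F-Y$, and so of $G-Y$. Then $N(Q)\subseteq Y\subseteq W_i$.
\end{proof}

\subsection{Distributed Algorithm Details}

A task is solved by growing a fan inside a union $H$ of pieces. Let $R_H(b)$ be the digraph on $H$ formed by the arcs $u\to b(x)$ of $R(b)$ with $u,x\in H$. Throughout, $b$ is the identity outside $H$ and maps $H\setminus\{s\}$ into $H$.

\begin{schematic}{GrowFan$(s,W,\cQ)$}
Let $H$ be the piece of $s$, and let $b$ be the identity fan from $s$. While $|b|<k$:
\begin{enumerate}[nosep]
\item Clean $b$, and compute the set $U$ reachable from $s$ in $R_H(b)$.
\item If $U$ meets $W$, make one vertex of $U\cap W$ a new end by Lemma~\ref{lem:fan}(iii).
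\item Otherwise, if $N(U)\subseteq H$, return $U$.
\item Otherwise, add to $H$ the piece of one vertex of $N(U)\setminus H$.
\end{enumerate}
Return $b$.
\end{schematic}

\begin{lemma}\label{lem:grow}
GrowFan makes at most $2k$ iterations and uses at most $k+1$ pieces. It returns either a fan from $s$ with $k$ ends, all in $W$, or a weak set disjoint from $W$.
\end{lemma}

\begin{proof}
In Step~3, $U$ is also the set reachable from $s$ in $R(b)$, so it is weak by Lemma~\ref{lem:fan}(ii). Suppose that Step~4 adds a piece $Q$. Then $Q$ has a neighbor in $U$, and $U$ misses $W$. By \eqref{eq:piece}, $Q$ meets $W$. Since $Q$ is connected and $b$ is the identity on $Q$, all of $Q$ is reachable in the next iteration. So every execution of Step~4 is followed by one of Step~2, which runs at most $k$ times.
\end{proof}

\begin{lemma}[Search; proof in Section~\ref{sec:search}]\label{lem:search}
Consider $O(k\sqrt n)$ tasks whose current sets $H$ have total size $O(k^3n)$. W.h.p., one iteration of GrowFan can be carried out for all of them in $\tO(D+k^2\sqrt n)$ rounds.
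\end{lemma}

\begin{schematic}{FewTerminals$(T)$}
Let $t=|T|$.
\begin{enumerate}[nosep]
\item If $t>4k$, apply Lemma~\ref{lem:pieces} with $\alpha=\lceil4kn/t\rceil$. Create the task $(s,W_i,\cQ_i)$ for every $i\in\{1,\dots,k\}$ and $s\in T\setminus W_i$.

If $t\le4k$, create the task $(s,N[r],\{V\})$ for every $r\in T$ and $s\in T\setminus N[r]$.
\item Broadcast the list of tasks and run GrowFan on all of them. Check that every result has the form stated in Lemma~\ref{lem:grow}, and fail if one does not.
\item If some task returned a set $U$, output $N(U)$ for one such task. Otherwise output $T'=X_0\cup\dots\cup X_k$ if $t>4k$, and ``$k$-connected'' if $t\le4k$.
\end{enumerate}
\end{schematic}

\subsection{Proof of Lemma~\ref{lem:search}}\label{sec:search}

We describe one task; all tasks run in parallel. Put $\ell=k^2\lceil\sqrt n\rceil$. To \emph{sample hubs} is to select $s$, to select each other vertex of $H$ with probability $\min\{1,\Theta(\log n)/\ell\}$, and to broadcast the selection. Given polynomially many paths in $H$, fixed beforehand, w.h.p.\ every $\ell$ consecutive vertices on each of them include a hub. W.h.p.\ all tasks together have $\tO(k\sqrt n+k^3n/\ell)=\tO(k\sqrt n)$ hubs.

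Below we use $O(\log n)$ batches of broadcasts and depth-$\ell$ searches, with $\tO(k)$ words and searches per hub. By Section~\ref{sec:prelim}, these take $\tO(D+\ell+k^2\sqrt n)=\tO(D+k^2\sqrt n)$ rounds. Neighbors also exchange $O(1)$ words per task, such as their pointers and their membership in $H$ and $U$, which takes $O(k\sqrt n)$ rounds. In particular, each vertex knows whether it is an end, and $x$ knows the arcs through $x$.

\paragraph{Following pointers.}
Suppose that each vertex of $H\setminus\{s\}$ has at most one outgoing pointer, and that the pointers lead to $s$ from each of at most $k$ given start vertices. Then every vertex can learn whether it lies on one of these paths, and where. Sample hubs, and count the start vertices as hubs too. Search along the pointers to depth $\ell$ from each hub. For each hub, broadcast the nearest other hub that it reached, with the distance. Now everyone knows the hubs of each path and their positions. A vertex is on the path exactly if it was reached from one of these hubs, and its depth in that search gives its position.

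Apply this to $b$, starting from its ends. This lets us clean $b$. Call the resulting paths, with $s$ removed, \emph{chains}, and let $s$ alone be one more chain. There are at most $k$ chains. Each is a directed path of $R_H(b)$, because $x\to b(x)$ is an arc. Call the other vertices of $H$ \emph{free}. A free vertex is its own preimage, so two distinct free vertices are joined by arcs in both directions if they are adjacent in $G$, and by no arc otherwise.

\paragraph{The skeleton.}
Sample new hubs. Distances now refer to $R_H(b)$. For a hub $h$ and a chain $P$, let $\first(h,P)$ be the earliest vertex of $P$ at distance at most $\ell$ \emph{from} $h$. Let $\last(h,P)$ be the latest vertex of $P$ at distance at most $\ell$ \emph{to} $h$. Either may be undefined. They are found by a forward and a backward search from $h$, and are broadcast with their positions. These vertices and the hubs are the \emph{landmarks}. There are at most $2k+1$ landmarks per hub.

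Let $J$ be the undirected graph on the free hubs in which two are adjacent if a path of at most $\ell$ edges on free vertices joins them. One more search per hub tells each hub its neighbors in $J$. Repeat $\lceil\log_2n\rceil$ times: each free hub broadcasts an incident edge of $J$ that leaves its component in the graph of edges broadcast so far, if it has one. As in Bor\r{u}vka's algorithm, each repetition at least halves the number of components that can still grow. So the broadcast edges form a graph $J'$ with the same components as $J$.

Every vertex now knows the following \emph{skeleton} digraph on the landmarks. Its arcs are
\begin{enumerate}[(a),nosep]
\item $h\to\first(h,P)$ and $\last(h,P)\to h$, for all hubs $h$ and chains $P$;
\item an arc from each landmark on a chain to the next landmark on that chain;
\item the edges of $J'$, in both directions.
\end{enumerate}
The head of each skeleton arc is at distance at most $\ell$ from its tail. For (b), this is because any $\ell$ consecutive vertices of a chain include a hub.

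We claim that every $v\in U$ is at distance at most $\ell$ from a hub that $s$ reaches in the skeleton. Fix, before sampling, a simple path from $s$ to each $v\in U$. Its hubs split it into subpaths of length at most $\ell$. It suffices to show that the skeleton has a path from $h$ to $h'$ whenever $h,h'$ are consecutive hubs on it. If the subpath from $h$ to $h'$ has only free vertices, then $hh'$ is an edge of $J$, and we use arcs (c). Otherwise it contains a vertex $z$ of some chain $P$. Then $\first(h,P)$ is at or before $z$, and $\last(h',P)$ is at or after $z$. So arcs (a) and (b) lead from $h$ to $h'$. This proves the claim.

\paragraph{Finding $U$ and an augmenting path.}
Every vertex lists the landmarks reachable from $s$ in the skeleton in the same breadth-first order $a_0=s,a_1,a_2,\dots$. Search to depth $\ell$ in $R_H(b)$ from each $a_m$. By the claim, the vertices reached are exactly those of $U$.

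Label each $v\in U$ with the lexicographically least pair $(m,d)$ such that the search from $a_m$ reached $v$ at depth $d$. If $v\ne s$ then $d>0$, since each $a_m$ with $m>0$ is at distance at most $\ell$ from an earlier landmark. Let $\pi(v)$ be the predecessor of $v$ in that search, and tell it to the preimage of $v$. The label of $\pi(v)$ is at most $(m,d-1)$. Therefore the pointers $\pi$ lead from any vertex of $U$ to $s$, along the reverse of a simple path of $R_H(b)$.

For Step~2, choose $w\in U\cap W$ by computing a minimum, and follow the pointers $\pi$ from $w$ as above. Each $v\ne s$ on this path tells its preimage $x$ to set $b(x):=\pi(v)$. This is the update of Lemma~\ref{lem:fan}(iii). For Steps~3 and~4, compute the least piece label of a vertex of $N(U)\setminus H$, if there is one. \qed

\subsection{Analysis of Algorithm}

\paragraph{Round complexity.}
If $t>4k$, there are at most $kt\le8k\sqrt n$ tasks. By Lemma~\ref{lem:grow}, their sets $H$ have total size at most $kt(k+1)\alpha=O(k^3n)$. If $t\le4k$, there are at most $16k^2\le16k\sqrt n$ tasks, of total size at most $16k^2n$. So Lemma~\ref{lem:search} applies in both cases. The $2k$ iterations take $\tO(kD+k^3\sqrt n)$ rounds, and w.h.p.\ all of them are executed correctly. Lemma~\ref{lem:pieces} fits in the same bound.

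The final check is deterministic. For a fan, each $x$ notifies $b(x)\in N[x]$. Then $s$ verifies that it has $k$ preimages. Every other vertex verifies that it has exactly one, or that it has none and lies in $W$. For a set $U$, we count $U$, $N(U)$ and $U\cap W$. This takes $O(D+k\sqrt n)$ rounds for all tasks together.

\paragraph{Correctness.}
We use only results that passed the check, so the following holds whatever the random choices were.

Suppose that a task returned a weak set $U$ disjoint from $W$. If $t>4k$, then $U$ misses $X_0$. If $t\le4k$, then $U$ misses $N[r]$, so $r\notin N[U]$. In both cases $N(U)$ is a vertex cut of size less than $k$. From now on, suppose that every task returned a fan.

\begin{description}
\item[Case 1 ($t>4k$):] We have $|T'|\le k+kn/\alpha\le t/2$. Suppose that some weak set $L$ misses $T'$. Since $|N(L)|<k$, one of the disjoint sets $X_1,\dots,X_k$, say $X_i$, also misses $N(L)$. Then $L$ misses $N[X_i]$, and hence misses $W_i$. Take $s\in L\cap T$. The task $(s,W_i,\cQ_i)$ returned a fan with $k$ ends outside $L$, which contradicts Lemma~\ref{lem:fan}(i). So $T'$ is a terminal set.

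\item[Case 2 ($t\le4k$):] Suppose that $G$ has a vertex cut $S$ with $|S|<k$. Let $L$ and $L'$ be two components of $G-S$. Both are weak, so there are $s\in L\cap T$ and $r\in L'\cap T$. Since $L$ misses $N[r]$, the task $(s,N[r],\{V\})$ returned a fan with $k$ ends outside $L$. This again contradicts Lemma~\ref{lem:fan}(i). So $G$ is $k$-connected.
\end{description}
This proves Lemma~\ref{lem:few}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
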